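\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Des}{Des}

\title[Compact fiberings of Grassmannians]{Compact fiberings of Grassmannians and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed manifold is connectedwise prime if it is not, up to homotopy, the total space of a fibration whose base and fiber are connected non-contractible finite complexes. We prove that all complex and quaternionic Grassmannians other than projective spaces are connectedwise prime, and we determine which of them remain prime when disconnected fibers are allowed. This settles Schultz's compact fibering problem for these manifolds. We also describe the rational cohomology of the base of any compact fibering, with connected fiber, of a complex or quaternionic flag manifold. Both results follow from a classification of the graded subalgebras over which the coinvariant algebra of a symmetric group is free.
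\end{abstract}

\maketitle

\section{Introduction}

A \emph{compact fibering} of a closed connected manifold $M$ is a Hurewicz fibration
\begin{equation}\label{fib}
F\longrightarrow E\stackrel{\pi}{\longrightarrow}X
\end{equation}
in which $E$ is homotopy equivalent to $M$, and $F$ and $X$ are homotopy equivalent to finite CW-complexes. A smooth fiber bundle with total space $M$ is an example. One calls $M$ \emph{prime} if $F$ or $X$ is contractible in every compact fibering, and \emph{connectedwise prime} if this holds whenever $F$ is connected.

The transfer was used in \cite{BG,CG} to show that even-dimensional projective spaces are prime, and Halperin \cite{Ha78} obtained non-fibering theorems for certain homogeneous spaces by means of minimal models. Schultz \cite{Sch} then began a systematic study of the following problem.

\medskip
\noindent
{\bf Compact fibering problem.}
Let $H$ be a closed subgroup of maximal rank in a compact connected Lie group $G$. To what extent do the compact fiberings of $G/H$ come from subgroups between $H$ and $G$? In particular, which Grassmannians are prime, or connectedwise prime?

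\medskip
Projective spaces and Grassmannians of $2$-planes are studied in \cite{Sch}, and Ferdinands \cite{Fe} proved that certain complex Grassmannians of $3$-planes and $4$-planes are prime. We know of no earlier result covering $k$-planes in $n$-space for all $k$ and $n$. Our first theorem does so over the complex numbers $\C$ and the quaternions $\HH$.

\begin{theorem}\label{main1}
Let $2\le k\le n-2$. Then $\Gr_k(\C^n)$ and $\Gr_k(\HH^n)$ are connectedwise prime. Moreover,
\begin{enumerate}
\item $\Gr_k(\C^n)$ is prime if and only if $n\ne 2k$ and $k(n-k)$ is even;
\item $\Gr_k(\HH^n)$ is prime if and only if $n\ne 2k$.
\end{enumerate}
\end{theorem}

In particular, these Grassmannians admit no submersion onto a manifold of smaller positive dimension (Corollary~\ref{subm}).

For $\K=\C$ or $\HH$ and $n=n_1+\dots+n_r$, let $\Fl_\K(n_1,\dots,n_r)$ be the flag manifold of orthogonal decompositions $\K^n=V_1\oplus\dots\oplus V_r$ with $\dim V_j=n_j$. If we partition the summands into groups and add up each group, we obtain a fiber bundle over another flag manifold. We call it a \emph{standard fibering}. Not every fibering is standard, as the twistor fibration $\C P^{2m-1}\to\HH P^{m-1}$ shows. In rational cohomology, all exceptions are of this kind.

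\begin{theorem}\label{main2}
Let \eqref{fib} be a compact fibering of $M=\Fl_\K(n_1,\dots,n_r)$ with connected fiber. Then $\pi^*\colon H^*(X;\Q)\to H^*(M;\Q)$ is injective, and its image is one of the following.
\begin{enumerate}
\item The subring $H^*(M';\Q)$, where $M\to M'$ is a standard fibering.
\item The subring $\Q[x^d]$, where $x$ is the pullback of a generator of $H^*(\K P^{n-1};\Q)$ by a standard fibering $M\to\K P^{n-1}$, and $d$ is a divisor of $n$ with $1<d<n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (2) is absent when every $n_j$ is at least $2$. We do not determine which $d$ in (2) are realized by fiberings. Real Grassmannians and the other homogeneous spaces in the problem are not treated here.
\end{remark}

The two theorems rest on an algebraic one. Let $A$ be the quotient of $\R[x_1,\dots,x_n]$ by the ideal generated by the symmetric polynomials without constant term. We say that a graded subalgebra $B\subset A$ is a \emph{free subalgebra} if $A$ is a free $B$-module. A \emph{Young subgroup} of the symmetric group $\Sym_n$ is a subgroup generated by transpositions.

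\begin{theorem}\label{main3}
The free subalgebras of $A$ are the invariant rings $A^\Gamma$ of the Young subgroups $\Gamma\subset\Sym_n$, and the rings $\R[x_i^d]$ with $d$ dividing $n$.
\end{theorem}

One step of the method resembles an argument of Choi, Masuda and Suh \cite{CMS} on generalized Bott towers. They lift a relation in cohomology to the ring in which the last defining relation is omitted. There it becomes a constant multiple of that relation, and a comparison of coefficients controls the twisting of the fibration (see Proposition 2.2, Lemma 3.1 and the proof of Theorem 1.1 in \cite{CMS}). We work with the relations of an unknown base. Omitting the last relation of $A$ produces two derivations of $B$, and a comparison of coefficients then shows that a certain linear form $w$, which measures the twisting, lies in $B$. Galois theory finishes the proof.

We also use two classical devices, the vector fields $\sum_ix_i^{j+1}\partial/\partial x_i$ (see \cite{Ar}) and evaluation at roots of unity (see \cite{Sp}). For a Grassmannian, the ring without the last relation is the quantum cohomology ring, which appears in Lin's recent work \cite{Lin} on self-maps.

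Section 2 reduces the fibering problem to algebra, and Section 3 collects the facts on $A$ that we need. In Section 4 we prove Theorem~\ref{main3}, leaving subalgebras with one and two generators to Sections 5 and 6. Theorems~\ref{main1} and~\ref{main2} are deduced in Section 7. Section 8 is an appendix on real-valued polynomial functions of roots of unity.

\section{Compact fiberings}

The following lemma is a combination of known results. It applies to all complex and quaternionic flag manifolds.

\begin{lemma}\label{top}
Let $M$ be a simply connected closed manifold with $\chi(M)\ne0$ and $\dim\pi_*(M)\otimes\Q<\infty$, and let \eqref{fib} be a compact fibering of $M$ with connected fiber.
\begin{enumerate}
\item $H^*(M;\Q)$ is a free module over $H^*(X;\Q)$. In particular $\pi^*$ is injective.
\item If $H^*(X;\Q)=\Q$, then $X$ is contractible. If $\pi^*$ is surjective, then $F$ is contractible.
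\end{enumerate}
\end{lemma}

\begin{proof}
The base $X$ is simply connected and $\chi(F)\chi(X)=\chi(M)\ne0$. By the transfer \cite{CG}, $\pi$ is surjective on rational homology, hence on $\pi_2\otimes\Q$. So $H^1(F;\Q)=0$.

We use two theorems of Halperin. If the total space of a fibration over a simply connected base of finite type has a finitely generated minimal model, and the fiber has finite-dimensional cohomology, then the minimal models of the fiber and the base are finitely generated \cite{Ha78}. If a finitely generated minimal model has finite-dimensional cohomology and non-zero Euler characteristic, then its odd cohomology vanishes \cite{Ha77}. Thus $F$ and $X$ have no odd rational cohomology, the Serre spectral sequence collapses, and (1) follows.

Since $M$ is a Poincar\'e complex, so are $F$ and $X$, and their formal dimensions add up to $\dim M$ \cite{Go}. As $X$ is simply connected, its formal dimension is the top degree of $H^*(X;\Q)$. Under the assumptions in (2), $X$ or $F$ respectively has formal dimension $0$. A connected Poincar\'e complex of formal dimension $0$ is contractible \cite{Wa}.
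\end{proof}

\section{Cohomology of flag manifolds}

Let $S=\R[x_1,\dots,x_n]$, graded by $\deg x_i=1$, and put
\[
P_m=\frac1m\sum_{i=1}^nx_i^m,\qquad I=(P_1,\dots,P_n),\qquad A=S/I.
\]
A subscript $d$ on a graded ring denotes the part of degree $d$, and a subscript $+$ the part of positive degree. By Borel \cite{Bo},
\begin{equation}\label{borel}
H^*(\Fl_\K(n_1,\dots,n_r);\R)=A^{\Sym_{n_1}\times\dots\times\Sym_{n_r}},
\end{equation}
where degrees are multiplied by $2$ for $\K=\C$ and by $4$ for $\K=\HH$. The same description holds over $\Q$.

The algebra $A$ is the regular representation of $\Sym_n$, and it is free over $A^\Gamma$ for every Young subgroup $\Gamma$. Since $P_1,\dots,P_n$ is a regular sequence, it is a basis of the $A$-module $I/I^2$. For $m>n$, $P_m$ is a weighted homogeneous polynomial in $P_1,\dots,P_n$, so it lies in $I^2$. The derivations
\[
L_j=\sum_{i=1}^nx_i^{j+1}\frac{\partial}{\partial x_i}\qquad(j\ge0)
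\]
satisfy
\begin{equation}\label{LP}
L_jP_m=(m+j)P_{m+j}.
\end{equation}
Hence they preserve $I$ and act on $A$. Note that $L_0$ multiplies a homogeneous element by its degree.

Let $z=\sum c_ix_i\in A_1$, and let $m_1,\dots,m_t$ be the multiplicities of the distinct numbers among the $c_i$. Then
\begin{equation}\label{height}
z^h\ne0\quad\text{for } h=\sum_{i<j}m_im_j,
\end{equation}
because $z$ is the pullback of a K\"ahler class on $\Fl_\C(m_1,\dots,m_t)$; see \cite{BHH}. If $t\ge3$, then $h\ge2n-3$, with equality only for the multiplicities $n-2,1,1$.

The next two lemmas describe what happens when one or two relations of $A$ are omitted. Let $\Omega\subset\C^n$ be the set of the $n!$ points whose coordinates are the $n$-th roots of unity in some order. On $\Omega$ we have $P_1=\dots=P_{n-1}=0$ and $P_n=1$.

\begin{lemma}\label{eval}
Let $b_1,\dots,b_{n!}$ be homogeneous polynomials which give a basis of $A$. Then they restrict to a basis of the space $\C^\Omega$ of functions on $\Omega$, and every complex polynomial of degree at most $d$ agrees on $\Omega$ with a linear combination of the $b_i$ of degree at most $d$. In particular, restriction embeds $A_d\otimes\C$ in $\C^\Omega$ for $d<n$.
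\end{lemma}

\begin{proof}
A homogeneous polynomial of degree $d$ is a combination of the $b_i$ of degree $d$ plus a sum $\sum_{m\le n}h_mP_m$. On $\Omega$ this sum equals $h_n$, which has degree $d-n$. The second assertion follows by induction on $d$. Every function on $\Omega$ is polynomial, so the $b_i$ span $\C^\Omega$, and they are a basis because $|\Omega|=n!$. Finally, $I_d$ vanishes on $\Omega$ for $d<n$.
\end{proof}

\begin{lemma}\label{galois}
For $n\ge3$ the ring $R=S/(P_1,\dots,P_{n-2})$ is a domain. Its field of fractions is a Galois extension of $\R(P_{n-1},P_n)$ with group $\Sym_n$.
\end{lemma}

\begin{proof}
Let $x\in\C^n$ be a common zero of $P_1,\dots,P_{n-2}$ at which their Jacobian matrix $(x_i^{m-1})$ has rank less than $n-2$. Let $z_1,\dots,z_t$ be the distinct non-zero coordinates of $x$, with multiplicities $m_1,\dots,m_t$. Then $t<n-2$, so $\sum_jm_jz_j^m=0$ for $m=1,\dots,t$. The Vandermonde determinant forces $t=0$. Thus $R$ is a two-dimensional complete intersection which is smooth away from the origin. It is normal by Serre's criterion, and it is a domain since it is graded with $R_0=\R$. The last assertion holds because $R$ is free of rank $n!$ over $R^{\Sym_n}=\R[P_{n-1},P_n]$.
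\end{proof}

\section{Free subalgebras}

Here we prove Theorem~\ref{main3}. Through Section 6, $B\ne\R$ denotes a free subalgebra of $A$, and $\bar A=A/B_+A$. Homogeneous elements of $A$ form a $B$-basis exactly when they give a basis of $\bar A$. We fix such a basis $\{e_\alpha\}$ with $e_0=1$ and represent it by homogeneous polynomials.

Let $g_1,\dots,g_s\in S$ be homogeneous polynomials which represent a minimal set of generators of $B$. Put $T=\R[y_1,\dots,y_s]$ with $\deg y_i=\deg g_i$. Then $B=T/\fa$ with $\fa\subset T_+^2$. For $r\in T$ we write $r(g)$ for $r(g_1,\dots,g_s)\in S$.

By a theorem of Avramov \cite{Av}, if the target of a flat local homomorphism is a complete intersection, then so are its source and its closed fiber. Hence $\fa$ is generated by $s$ elements, and the kernel of $S\to\bar A$ by $n$ elements.

\begin{lemma}\label{rel}
We have $s<n$, and $\fa$ has homogeneous generators $r_m$ of degree $m$, for $n-s<m\le n$, such that
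\begin{equation}\label{Qm}
Q_m:=r_m(g)=P_m+w_mP_{m-1}+u_mP_{m-2}+\cdots
\end{equation}
with homogeneous coefficients $w_m\in S_1$, $u_m\in S_2,\dots$. The sum ends with the term in $P_1$.
\end{lemma}

\begin{proof}
Since $A$ is free over $B$, the kernel of $B\otimes S\to A$ reduces modulo $B_+$ to the kernel of $S\to\bar A$. So it is generated by $n$ elements. Therefore the kernel $J$ of $T\otimes S\to A$ is generated by $s$ homogeneous generators of $\fa$ and $n$ further elements. As $J$ has height $n+s$, these are linearly independent in $J/\mathfrak mJ$, where $\mathfrak m=(T\otimes S)_+$. For $r\in\fa$ we have $r-r(g)\in\mathfrak mJ$, because $y_i-g_i\in J$ and $r\in T_+^2$. Also $S_+I\subset\mathfrak mJ$. It follows that the $s$ generators of $\fa$ give linearly independent elements $r(g)$ of $I/S_+I$. Let $V$ be their span.

Write $L_1b=\sum_\alpha\theta_\alpha(b)e_\alpha$ for $b\in B$. Each $\theta_\alpha$ is a derivation of $B$, and lifts to a derivation $\tilde\theta_\alpha$ of $T$ preserving $\fa$. For $r\in\fa$ the chain rule gives
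\[
L_1(r(g))\equiv\sum_\alpha(\tilde\theta_\alpha r)(g)\,e_\alpha\pmod{S_+I},
\]
since the partial derivatives of $r$ lie in $T_+$. Hence $V$ is a graded subspace of $I/S_+I$ which is stable under $L_1$. This space has the basis $P_1,\dots,P_n$, so by \eqref{LP} $V$ is spanned by $P_{n-s+1},\dots,P_n$. Rescaling the generators gives \eqref{Qm}. They have degree at least $2$, so $s<n$.
\end{proof}

When $s\ge2$ we write $w=w_n$, $w'=w_{n-1}$, $u=u_n$, and define
\begin{equation}\label{DD}
D=L_1-wL_0,\qquad D'=L_2-w'L_1+(ww'-u)L_0.
\end{equation}

\begin{lemma}\label{der}
Let $s\ge2$. Then the derivations $D$ and $D'$ of $A$ map $B$ into itself. If $s=2$, then $D'$ vanishes on $B$.
\end{lemma}

\begin{proof}
We omit the last relation from both algebras and put
\[
\hat A=S/(P_1,\dots,P_{n-1}),\qquad \hat B=T/(r_m: m<n).
\]
By \eqref{Qm} there is a homomorphism $\hat B\to\hat A$ with $y_i\mapsto g_i$. It sends $r_n$ to $P_n$, which is not a zero divisor in $\hat A$. The $e_\alpha$ generate $\hat A$ over $\hat B$, since they do so modulo $r_n$. They are a basis modulo $r_n$, so the graded module $N$ of relations among them satisfies $N=r_nN$. Thus $N=0$ and $\{e_\alpha\}$ is a $\hat B$-basis of $\hat A$.

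Let $c_{m,l}$ be the coefficient of $P_l$ in \eqref{Qm}, so that $c_{m,m}=1$ and $c_{m,l}=0$ for $l>m$. In $\hat A$ we have $P_l=0$ for all $l<2n$ other than $n$. Hence \eqref{LP} gives
\begin{equation}\label{LQ}
L_jQ_m=n\,c_{m,n-j}P_n\quad\text{in }\hat A\qquad(0\le j<n).
\end{equation}
So the $s\times s$ matrix $(L_jQ_m)$ with $0\le j<s$ has determinant $\pm(nP_n)^s$. By the chain rule it is the product of the matrix $\Phi=(\partial r_m/\partial y_i)$ over $\hat B$ and the matrix $(L_jg_i)$. Therefore $\det\Phi$ is not a zero divisor in $\hat A$.

By \eqref{LQ}, in $\hat A$ we have $DQ_m=nP_n$ for $m=n-1$ and $DQ_m=0$ otherwise. Likewise $D'Q_m=nP_n$ for $m=n-2$ and $D'Q_m=0$ otherwise. Let $\theta$ be $D$ or $D'$, and write the vector $(\theta g_i)_i$ as $\sum e_\alpha v_\alpha$ with $v_\alpha\in\hat B^s$. Then $\sum e_\alpha\Phi v_\alpha=(\theta Q_m)_m$ lies in $\hat B^s$. Hence $\Phi v_\alpha=0$, and so $v_\alpha=0$, for $\alpha\ne0$. This shows that $\theta g_i\in\hat B$. If $s=2$ and $\theta=D'$, then every $\theta Q_m$ is zero, so $v_0=0$ too.
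\end{proof}

Let $\theta$ be $D$ or $D'$, and let $j=1$ or $2$ be its degree. By the lemma, $\theta|_B$ lifts to a derivation $\tilde\theta$ of $T$ of degree $j$ which preserves $\fa$. The element $\varepsilon_i=\theta g_i-(\tilde\theta y_i)(g)$ lies in $I$ and has degree $\deg g_i+j$. In $S$ we have
\begin{equation}\label{chain}
\theta Q_m=(\tilde\theta r_m)(g)+\sum_{i=1}^s\frac{\partial r_m}{\partial y_i}(g)\,\varepsilon_i.
\end{equation}
Consider this identity in $(I/I^2)\otimes_A\bar A$, which is a free $\bar A$-module with basis $P_1,\dots,P_n$. The last sum disappears, and for $m+j\le n$ the term $(\tilde\theta r_m)(g)$ becomes a constant multiple of $Q_{m+j}$. The coefficient of $P_{m+j}$ determines the constant, and we obtain
\begin{equation}\label{shift}
\theta Q_m=(m+j)Q_{m+j}\quad\text{in }(I/I^2)\otimes_A\bar A\qquad(n-s<m\le n-j).
\end{equation}

\begin{lemma}\label{three}
If $s\ge3$, then $w\in B$.
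\end{lemma}

\begin{proof}
We compare the coefficients of $P_{m+j-1}$ in \eqref{shift} for $DQ_{n-1}$, $DQ_{n-2}$ and $D'Q_{n-2}$. With $w''=w_{n-2}$, this gives the following equations in $\bar A_1=A_1/B_1$:
\begin{align*}
(n-1)(w'-w)&=nw,\\
(n-2)(w''-w)&=(n-1)w',\\
(n-1)(w''-w')&=nw.
\end{align*}
The first says that $(n-1)w'=(2n-1)w$. The other two then become $(n-2)w''=3(n-1)w$ and $(n-1)w''=(3n-1)w$. Since
\[
3(n-1)^2-(3n-1)(n-2)=n+1\ne0,
\]
we conclude that $w=0$ in $A_1/B_1$.
\end{proof}

\begin{lemma}\label{young}
If $s\ge2$ and $w\in B$, then $B=A^\Gamma$ for a Young subgroup $\Gamma$.
\end{lemma}

\begin{proof}
Let $R$ be as in Lemma~\ref{galois}, and let $C\subset R$ be the subalgebra generated by the $g_i$. It contains $w$ because $R_1=A_1$. In $R$ we have
\[
Q_m=0\quad(m\le n-2),\qquad Q_{n-1}=P_{n-1},\qquad Q_n=P_n+wP_{n-1}.
\]
Hence $C$ contains $P_{n-1}$ and $P_n$, and $C/(P_{n-1},P_n)C$ is a quotient of $B$. So $C$ is generated by $\dim B$ elements as a module over $\R[P_{n-1},P_n]$. By Lemma~\ref{galois}, the field of fractions of $C$ is the fixed field of a subgroup $\Gamma\subset\Sym_n$ of index at most $\dim B$. On the other hand $B\subset A^\Gamma$, and $\dim A^\Gamma$ is the index of $\Gamma$. Therefore $B=A^\Gamma$.

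Now $S/S^\Gamma_+S=\bar A$ has dimension $n!/\dim B=|\Gamma|$. So the $S^\Gamma$-module $S$, which has rank $|\Gamma|$, is generated by $|\Gamma|$ elements and is free. By the Chevalley--Shephard--Todd theorem \cite[Ch.~V, \S5]{Bou}, $\Gamma$ is generated by reflections. The reflections in $\Sym_n$ are the transpositions.
\end{proof}

Lemma~\ref{three} needs three relations. The remaining cases are covered by the next two propositions, whose proofs occupy Sections 5 and 6.

\begin{proposition}\label{one}
If $s=1$, then $B=\R[x_i^d]$ for some $i$ and some divisor $d$ of $n$.
\end{proposition}

\begin{proposition}\label{two}
If $s=2$, then $B=A^\Gamma$ for a Young subgroup $\Gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main3}]
The rings $A^\Gamma$ are free subalgebras. One of them is $\R[x_i]\cong\R[t]/(t^n)$, which is free over $\R[x_i^d]$ when $d$ divides $n$. So $\R[x_i^d]$ is a free subalgebra too. Conversely, a free subalgebra other than $\R=A^{\Sym_n}$ is on the list by Proposition~\ref{one} if $s=1$, by Proposition~\ref{two} if $s=2$, and by Lemmas~\ref{three} and~\ref{young} if $s\ge3$.
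\end{proof}

\section{Free subalgebras with one generator}

We prove Proposition~\ref{one} by studying the level sets of the generator on $\Omega$. The conclusion is analogous to the description of Boolean functions of degree one on $\Sym_n$ in \cite{EFP}.

A polynomial is \emph{multi-affine} if it has degree at most one in each variable. Let $s_{ij}$ be the transposition of $x_i$ and $x_j$. For distinct $i,j,k,l$, we call $(1-s_{ij})(1-s_{kl})f$ a \emph{double difference} of $f$. If $f$ is multi-affine, then
\begin{equation}\label{dd}
(1-s_{ij})(1-s_{kl})f=(x_i-x_j)(x_k-x_l)\,G,
\end{equation}
where $G$ is a multi-affine polynomial in the other $n-4$ variables.

\begin{lemma}\label{ptolemy}
Let $n\ge5$. If a complex multi-affine polynomial $f$ takes only the values $0$ and $1$ on $\Omega$, then its double differences vanish on $\Omega$.
\end{lemma}

\begin{proof}
On $\Omega$, the left side of \eqref{dd} is an integer of absolute value at most $2$. Suppose that $G(x)\ne0$ for some $x\in\Omega$, and let $z_1,z_2,z_3,z_4$ be the numbers $x_i,x_j,x_k,x_l$ in cyclic order on the unit circle. Permuting these four coordinates does not change $G(x)$. So each of the products
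\[
|z_1-z_2||z_3-z_4|,\qquad|z_2-z_3||z_4-z_1|,\qquad|z_1-z_3||z_2-z_4|
\]
equals $1/|G(x)|$ or $2/|G(x)|$. By Ptolemy's theorem the third is the sum of the first two. Therefore
\begin{equation}\label{harm}
|z_1-z_2||z_3-z_4|=|z_2-z_3||z_4-z_1|.
\end{equation}
For fixed $z_1,z_2,z_3$, the ratio $|z_3-z_4|/|z_4-z_1|$ is strictly monotone as $z_4$ runs over the arc from $z_3$ to $z_1$ not containing $z_2$. So only one point of this arc satisfies \eqref{harm}.

Take a fifth index $h$, and permute the five coordinates $x_h,x_i,x_j,x_k,x_l$ while keeping the others fixed. Then $G$ is a non-zero affine function of the number placed in position $h$, so it vanishes for at most one of the five numbers. Hence it is non-zero for two of them which are adjacent in the cyclic order of the five. Placing either one in position $h$, we find that the other satisfies \eqref{harm} as $z_4$, with the same $z_1,z_2,z_3$. This is a contradiction.
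\end{proof}

\begin{lemma}\label{additive}
Let $g$ be a homogeneous multi-affine polynomial of degree $d$, where $2\le d\le n/2$, whose double differences vanish on $\Omega$. Then $g=\sum_ic_ix_i^d$ on $\Omega$ for some constants $c_i$, which can be taken real if $g$ has real coefficients.
\end{lemma}

\begin{proof}
Each polynomial $G$ in \eqref{dd} vanishes whenever its variables are distinct $n$-th roots of unity. If all variables but one are fixed, at least five values remain for the last one, in which $G$ is affine. Induction on the number of variables shows that $G=0$ as a polynomial.

Write $g=\sum_{|J|=d}\gamma_J\prod_{i\in J}x_i$. The vanishing of all $G$ says that $\gamma_{K\cup i}-\gamma_{K\cup j}$ does not change when one element of the $(d-1)$-set $K$ is replaced, where $K$ avoids $i$ and $j$. So it does not depend on $K$. Since $d-1\le n-3$, any three indices are avoided by a common $K$. Hence this difference equals $\gamma_i-\gamma_j$ for suitable numbers $\gamma_1,\dots,\gamma_n$. After adding a constant to these numbers, we have $\gamma_J=\sum_{i\in J}\gamma_i$ for all $J$. Finally, the elementary symmetric polynomial of degree $d-1$ in the variables other than $x_i$ equals $(-x_i)^{d-1}$ on $\Omega$. So $g=(-1)^{d-1}\sum_i\gamma_ix_i^d$ there.
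\end{proof}

\begin{proof}[Proof of Proposition~\ref{one}]
Let $g=g_1$ and $d=\deg g$. By Lemma~\ref{rel}, $n=d\nu$ with $\nu\ge2$, and $g^\nu$ is equal on $\Omega$ to a non-zero real constant $c$. If $d=1$, then $g^n=0$ in $A$, and \eqref{height} shows that $g$ is a multiple of some $x_i$. So let $d\ge2$, and hence $n\ge4$. We claim that $g$ agrees on $\Omega$ with a homogeneous multi-affine polynomial of degree $d$, and that the double differences of $g$ and $g^2$ vanish on $\Omega$.

\emph{Case 1: $n\ge5$.} For each $\gamma\in\C$ with $\gamma^\nu=c$, the polynomial $\frac1\nu\sum_{j=0}^{\nu-1}(g/\gamma)^j$ has degree less than $n$ and restricts to the indicator function of $\{x\in\Omega\mid g(x)=\gamma\}$. By Lemma~\ref{real} in the appendix it agrees on $\Omega$ with a multi-affine polynomial, and by Lemma~\ref{ptolemy} its double differences vanish. Both $g$ and $g^2$ are linear combinations of these indicator functions. Since $g(\zeta x)=\zeta^dg(x)$ for every $n$-th root of unity $\zeta$, we may replace a multi-affine polynomial representing $g$ by its part of degree $d$.

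\emph{Case 2: $n=4$.} Here $d=2$ and $g^2=c$ on $\Omega$. Using $P_1=0$ we write $g=\sum_{i<j}c_{ij}x_ix_j$ with real $c_{ij}=c_{ji}$. At the point with $(x_i,x_j,x_k,x_l)=(1,-1,\sqrt{-1},-\sqrt{-1})$ the value of $g$ is
\[
(c_{kl}-c_{ij})+\sqrt{-1}\,(c_{ik}-c_{il}-c_{jk}+c_{jl}).
\]
Its imaginary part is the constant $G$ of \eqref{dd}. So the claim holds if $c>0$. If $c<0$, then $c_{ij}=c_{kl}$ and $2|c_{ik}-c_{il}|=\sqrt{-c}$ for all choices of the indices. The real numbers $c_{12},c_{13},c_{14}$ are then at the same positive distance from each other, which is impossible. The claim is proved.

By Lemma~\ref{additive}, $g=\sum c_ix_i^d$ on $\Omega$. The double differences of $g^2$ are
\[
2(c_i-c_j)(c_k-c_l)(x_i^d-x_j^d)(x_k^d-x_l^d).
\]
Taking four consecutive roots of unity, we get $(c_i-c_j)(c_k-c_l)=0$ for all distinct $i,j,k,l$. So all the $c_i$ but at most one are equal. Since $P_d=0$ on $\Omega$, $g$ is a multiple of some $x_i^d$ on $\Omega$. By Lemma~\ref{eval} the same is true in $A$.
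\end{proof}

\section{Free subalgebras with two generators}

We now prove Proposition~\ref{two}. Let $s=2$, and let $a\le b$ be the degrees of $g_1$ and $g_2$. The relations have degrees $n-1$ and $n$, so the top degree of $B$ is $2n-1-a-b$. Since $B$ is finite-dimensional, one of the relations contains a pure power of $y_2$. Hence $2b\le n$.

\begin{lemma}\label{a1}
If $a=1$, then $B=A^\Gamma$ for a Young subgroup $\Gamma$.
\end{lemma}

\begin{proof}
\emph{Case 1: $b=1$.} Take a generic $z=\sum c_ix_i$ in the plane $B_1$, so that every equality $c_i=c_j$ which holds for $z$ holds on all of $B_1$. There are at least three distinct $c_i$, and the top degree of $B$ is $2n-3$. By \eqref{height} the multiplicities are $n-2,1,1$. So $B=\R[x_i,x_j]$ for some $i\ne j$. This is the invariant ring of the group which permutes the other variables.

\emph{Case 2: $b\ge2$.} Here $n\ge4$, and the top degree $2n-2-b$ is at most $2n-4$. By \eqref{height}, after renumbering the variables and rescaling, either $g_1=x_1$, or $g_1=x_1+x_2$ and $b=2$. By Lemma~\ref{young} it is enough to show that $w\in B$. Suppose that $w\notin B$.

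If $g_1=x_1$, then $Dg_1=g_1^2-g_1w$ lies in $B$ by Lemma~\ref{der}. This is impossible, since $1$ and $w$ belong to a $B$-basis of $A$.

If $g_1=x_1+x_2$, put $v=x_1x_2$. Then $Dg_1=g_1^2-2v-wg_1$ and $Dv=vg_1-2wv$, so that
\[
D^2g_1\equiv6wv\pmod{g_1A}.
\]
As $D^2g_1\in B_3=g_1B_2$, we get $wv\in g_1A$. But $A$ is also free over $C=\R[g_1,v]=A^{\Sym_2\times\Sym_{n-2}}$, with a basis containing $w$. Hence $v\in g_1C$. This is false, because $\dim C_2=2$ for $n\ge4$.
\end{proof}

It remains to show that $a\ge2$ does not occur. We first determine what $B$ would have to be.

\begin{lemma}\label{lame}
If $a\ge2$, then $(a,b)=(2,3)$, and after rescaling $g_1$ and $g_2$ we have
\[
\tilde Dy_1=y_2,\quad\tilde Dy_2=6y_1^2,\quad\tilde Dr_{n-1}=nr_n,\quad\tilde Dr_n=(n-1)y_1r_{n-1}.
\]
\end{lemma}

\begin{proof}
Since $T_1=0$, $\tilde Dr_{n-1}$ is a constant multiple of $r_n$, and the constant is $n$ by \eqref{shift}. Likewise $\tilde Dr_n=\beta r_{n-1}$ with $\beta\in T_2$. A common divisor of $a$ and $b$ divides $n-1$ and $n$, so $a<b$. For degree reasons, $\tilde Dy_1$ is a constant multiple of $y_2$, and $\tilde Dy_2$ is a constant multiple of a power of $y_1$.

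Suppose that one of them is zero. Then $\tilde D=\varphi(y')\,\partial/\partial y$ with $\{y,y'\}=\{y_1,y_2\}$, and $\varphi\ne0$ because $r_n\ne0$. Comparing degrees in $y$ in $\tilde D^2r_{n-1}=n\beta r_{n-1}$, we see that both sides vanish. So $r_{n-1}$ has degree at most one in $y$, and $r_n$ does not involve $y$. Both lie in $T_+^2$, so both are divisible by $y'$. This contradicts $\dim B<\infty$.

Thus $b=a+1$ and $a$ divides $a+2$, that is, $(a,b)=(2,3)$. Rescaling gives the first two formulas. The homomorphism $T\to\R[t]$ with $y_1\mapsto t^2$ and $y_2\mapsto2t^3$ then turns $\tilde D$ into $t^2d/dt$. It sends $r_{n-1}$ to $ct^{n-1}$ for some $c$, and hence $r_n$ to $c(n-1)t^n/n$. Here $c\ne0$ because $\dim B<\infty$. Applying $t^2d/dt$ once more, we find $\beta=(n-1)y_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
By Lemma~\ref{a1}, we only need to exclude the situation of Lemma~\ref{lame}. In that situation $n\ge2b=6$.

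\emph{Case 1: $n=6$.} Up to non-zero constants, $r_5=y_1y_2$ and $r_6=y_2^2+6y_1^3$. So on $\Omega$ we have $g_1g_2=0$, and $g_2^2+6g_1^3$ is a non-zero real constant. By Lemma~\ref{eval}, neither $g_1$ nor $g_2$ vanishes identically on $\Omega$. Hence a non-zero real multiple $g$ of $g_1$ takes its values on $\Omega$ in $\{0,1,\omega,\omega^2\}$, where $\omega$ is a primitive cube root of unity, and it takes the value $0$.

Using $P_1=0$ we take $g$ multi-affine, so that each $G$ in \eqref{dd} is a real constant. Evaluate \eqref{dd} at a point where $x_i,x_j$ are adjacent sixth roots of unity, and so are $x_k,x_l$. Then $x_i-x_j$ and $x_k-x_l$ are units of $\Z[\omega]$, so $G\in\Z[\omega]\cap\R=\Z$. At a point with $x_j=-x_i$ and $x_l=-x_k$ we get $4|G|\le2\sqrt3$. Hence $G=0$, and by Lemma~\ref{additive} $g=\sum c_ix_i^2$ on $\Omega$ with real $c_i$.

Let $x\in\Omega$ be a zero of $g$. If $x_i^2\ne x_j^2$, then the cube of $g(s_{ij}x)=(c_i-c_j)(x_j^2-x_i^2)$ has real part zero and belongs to $\{0,1\}$. So $c_i=c_j$. It follows that all the $c_i$ are equal and $g=0$ on $\Omega$, a contradiction.

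\emph{Case 2: $n\ge7$.} We read \eqref{chain} in the free $A$-module $I/I^2$. For $\theta=D$ the $\varepsilon_i$ lie in $(P_1,\dots,P_4)$, so they do not affect the coefficients of $P_{n-2}$ and $P_{n-1}$. For $\theta=D'$ we may take $\tilde\theta=0$ by Lemma~\ref{der}. Then the $\varepsilon_i$ lie in $(P_1,\dots,P_5)$ and do not affect the coefficient of $P_{n-1}$.

Put $u'=u_{n-1}$. The coefficients of $P_{n-1}$ and $P_{n-2}$ in $DQ_{n-1}$, and those of $P_{n-1}$ in $DQ_n$ and $D'Q_{n-1}$, give the following identities in $A$:
\begin{align}
(n-1)(w'-w)&=nw,\label{e1}\\
L_1w'+(n-2)u'-(n-1)ww'&=nu,\label{e2}\\
L_1w+(n-1)u-nw^2&=(n-1)g_1,\label{e3}\\
u'-(w')^2+ww'-u&=0.\label{e4}
\end{align}
By \eqref{e1}, $w'=\kappa w$ with $\kappa=(2n-1)/(n-1)>2$. By \eqref{e4}, $u'=u+\kappa(\kappa-1)w^2$. Then \eqref{e2} becomes $2u=\kappa L_1w-\kappa w^2/(n-1)$, and \eqref{e3} gives
\begin{equation}\label{rho}
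\rho:=L_1w-\lambda w^2=\frac{2(n-1)}{2n+1}\,g_1,\qquad\text{where }\lambda=\frac{2n+\kappa}{2n+1}>0.
\end{equation}
In particular $w\ne0$ in $A$.

Write $w=\sum c_ix_i$ and $W_j=\sum c_ix_i^j$, so that $L_kW_j=jW_{j+k}$. Then
\begin{gather*}
\rho=W_2-\lambda w^2,\qquad L_1\rho=2W_3-2\lambda wW_2,\\
L_1^2\rho=6W_4-2\lambda W_2^2-4\lambda wW_3,\qquad L_2\rho=2W_4-2\lambda wW_3,
\end{gather*}
and therefore
\begin{equation}\label{witt}
L_1^2\rho-3L_2\rho=\lambda wL_1\rho-2\lambda W_2\rho.
\end{equation}
We now compute modulo $\rho A=g_1A$. We have $D\rho=L_1\rho-2w\rho$, and hence $D^2\rho\equiv L_1^2\rho-5wL_1\rho$. Since $D^2g_1=6g_1^2$, this gives $L_1^2\rho\equiv5wL_1\rho$. Since $D'\rho=0$, we also have $L_2\rho\equiv\kappa wL_1\rho$. So \eqref{witt} yields
\[
(5-3\kappa-\lambda)\,wL_1\rho\equiv0.
\]
The constant is negative, and $L_1\rho$ is congruent to $D\rho$, which is a non-zero multiple of $g_2$. Thus $wg_2\in g_1A$. As $B_1=0$ and $w\ne0$, the element $w$ belongs to a $B$-basis of $A$. Hence $g_2\in g_1B$, contrary to the minimality of the generators.
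\end{proof}

\section{Flag manifolds and Grassmannians}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $\Delta=\Sym_{n_1}\times\dots\times\Sym_{n_r}$. By Lemma~\ref{top} and \eqref{borel}, $\pi^*$ is injective and $A^\Delta$ is free over $B=\pi^*H^*(X;\R)$. Since $A$ is free over $A^\Delta$, Theorem~\ref{main3} applies to $B$.

Suppose that $B=A^\Gamma$ for a Young subgroup $\Gamma$. For each orbit $J$ of $\Gamma$ in $\{1,\dots,n\}$, the class $\sum_{i\in J}x_i$ is $\Delta$-invariant, so $J$ is a union of orbits of $\Delta$. This is case (1).

Otherwise $B=\R[x_i^d]$ for a divisor $d$ of $n$ with $1<d<n$. By Lemma~\ref{eval}, $x_i^d\ne x_j^d$ in $A$ for $j\ne i$. So $\Delta$ fixes $i$, and this is case (2). The statement over $\Q$ follows by intersecting $B$ with $H^*(M;\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $M=\Gr_k(\K^n)=\Fl_\K(k,n-k)$. The base of a standard fibering of $M$ is $M$ or a point, and case (2) of Theorem~\ref{main2} does not occur. So $M$ is connectedwise prime by Lemma~\ref{top} (2).

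If $n=2k$, then the orthogonal complement defines a free involution on $M$. If $\K=\C$ and $k(n-k)$ is odd, then $n$ is even and $k$ is odd. A quaternionic structure on $\C^n$ preserves no subspace of odd dimension, so it defines a free involution as well. In these cases the double covering of the quotient shows that $M$ is not prime.

In the remaining cases, suppose that \eqref{fib} is a compact fibering of $M$ with disconnected fiber. We may take $X$ to be a finite complex. As $M$ is simply connected, $\pi_1(X)$ is finite and non-trivial, and $\pi$ lifts to a compact fibering $E\to\tilde X$ over the universal cover with connected fiber. A non-trivial deck transformation $\tau$ of $\tilde X$ has no fixed point, so its Lefschetz number is zero. Hence $\tilde X$ is not contractible, and the first part of the proof shows that $\tilde X\simeq M$.

For $n\ne2k$, every graded automorphism of $H^*(\Gr_k(\C^n);\Q)$ is multiplication by $t^j$ in degree $2j$, for some $t\in\Q$ \cite{BH}. By \eqref{borel} the same holds over $\HH$ with $4j$ in place of $2j$. Since $\tau$ has finite order, $t=\pm1$. The Lefschetz number of $\tau$ is the value at $t$ of the Gaussian binomial coefficient
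\[
\prod_{j=1}^k\frac{1-t^{n-k+j}}{1-t^j}.
\]
This polynomial is positive at $1$, and it vanishes at $-1$ only if $k(n-k)$ is odd. For $\K=\C$ we have reached a contradiction.

For $\K=\HH$ we must have $t=-1$. The integral cohomology of $M$ is torsion free, so $\tau^*$ is $-1$ on $H^4(M;\Z/3)$ and $1$ on $H^8(M;\Z/3)$. Hence the Steenrod operation $\mathcal P^1$ vanishes on $H^4(M;\Z/3)$. Let $q_1$ and $q_2$ be the first two elementary symmetric polynomials in $x_1,\dots,x_k$, where the $x_i$ are normalized to be the squares of the standard classes of degree two of a maximal torus. Then $\mathcal P^1q_1=2(q_1^2-2q_2)$. This is non-zero, because $q_1^2$ and $q_2$ form a basis of $H^8(M;\Z)$ when $2\le k\le n-2$. This contradiction completes the proof.
\end{proof}

\begin{corollary}\label{subm}
Let $M=\Gr_k(\K^n)$ with $2\le k\le n-2$. There is no smooth submersion from $M$ onto a manifold $N$ with $0<\dim N<\dim M$.
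\end{corollary}

\begin{proof}
Such a submersion lifts to the universal cover of $N$. By Ehresmann's theorem the lift is a fiber bundle. Its base and fiber are closed connected manifolds of positive dimension, so neither is contractible. This contradicts Theorem~\ref{main1}.
\end{proof}

\section{Appendix}

The following property of the set $\Omega$ of Section 3 was used in Section 5.

\begin{lemma}\label{real}
If a complex polynomial $f$ of degree less than $n$ is real-valued on $\Omega$, then it agrees on $\Omega$ with a multi-affine polynomial.
\end{lemma}

\begin{proof}
For $\sigma\in\Sym_n$ let $\Des\sigma=\{d\mid\sigma(d)>\sigma(d+1)\}$, and put
\[
b_\sigma=\prod_{d\in\Des\sigma}x_{\sigma(1)}\cdots x_{\sigma(d)},\qquad
b'_\sigma=\prod_{d\in\Des\sigma}x_{\sigma(d+1)}\cdots x_{\sigma(n)}.
\]
The descent monomials $b_\sigma$ form a basis of $A$ \cite{GS}. Define $\sigma'$ by $\sigma'(i)=n+1-\sigma(n+1-i)$. Then $b'_\sigma$ is obtained from $b_{\sigma'}$ by reversing the order of the variables. So the $b'_\sigma$ also form a basis of $A$.

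On $\Omega$ we have $\bar x_i=x_i^{-1}$ and $x_1\cdots x_n=(-1)^{n-1}$. Hence $\bar b_\sigma=\pm b'_\sigma$ on $\Omega$, with a sign depending only on $\sigma$. Write $f=\sum c_\sigma b_\sigma$ on $\Omega$. As $f$ is real-valued, also $f=\sum\pm\bar c_\sigma b'_\sigma$. If $c_\sigma\ne0$, then Lemma~\ref{eval}, applied to both bases, shows that $b_\sigma$ and $b'_\sigma$ have degree less than $n$. Since
\[
\deg b_\sigma+\deg b'_\sigma=n\,|\Des\sigma|,
\]
$\sigma$ has at most one descent. So $b_\sigma$ is multi-affine.
\end{proof}

\end{document}
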